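\documentclass[a4paper,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ce}{\mathbf{Ce}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Finitary KZ Doctrines and Computability}
\author{Claude}
\date{Autonomous unpublished manuscript}

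\begin{abstract}
We show that there is a largest finitary locally fully faithful KZ doctrine on $\Cat$, and we identify it. It is not the free cocompletion under any class of weights: it sends a finitely presented category to its category of computably enumerable presheaves and computable natural transformations. It gives a Yoneda structure on $\Cat$ whose admissible objects are the finitely presented categories.
\end{abstract}

\maketitle

\section{Introduction}

KZ doctrines, due to Kock \cite{kock} and Z\"oberlein \cite{zoberlein}, are an abstract account of freely adjoining colimits. Yoneda structures, due to Street and Walters \cite{sw}, are an abstract account of presheaves. Walker \cite{walker} showed that a locally fully faithful KZ doctrine, with the admissible maps of Bunge and Funk \cite{bf}, satisfies every Yoneda axiom except possibly the right ideal property. This leaves the question of what these axioms describe on $\Cat$ itself. Power, Cattani and Winskel \cite{pcw} characterized the free cocompletions under classes of weights as the KZ doctrines whose units are fully faithful and dense. Density is an additional hypothesis, and some form of it is retained in recent comparisons of presheaves with cocompletions \cite{am,dty}. Here we drop it, and determine how much a finitary doctrine can then do.

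There is room for more than colimits because the left extensions in a KZ doctrine need not be pointwise. For example, one may ask that each object $x$ of a category generate a universal diagram $x\to Nx\to Nx$ consisting of an arrow and an endomorphism. This asks for left extensions along a functor between finitely presented categories. In a cocomplete category $Nx$ is a countable copower, but Burroni \cite{burroni} showed that the free category with this property gives rise to the primitive recursive functions. Any set of functors generates a KZ doctrine in a similar way \cite{dls}. So although the largest finitary cocompletion is the one under finite colimits (Remark \ref{rem:rex}), finitary doctrines go beyond it.

Our main result, Theorem \ref{thm:main}, says that they go exactly as far as computability. There is a largest finitary locally fully faithful KZ doctrine $Q$ on $\Cat$, and on finitely presented categories it is given by
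\[
Q\A\simeq[\A^{\op},\Ce],
\]
where $\Ce$ is the category of computably enumerable sets and computable functions. Thus the computable functions are singled out by a universal property in the theory of KZ doctrines (Corollary \ref{cor:church}). This is special to finite rank, since at each uncountable regular rank $\kappa$ the largest doctrine is the cocompletion under $\kappa$-small colimits (Remark \ref{rem:kappa}). We also characterize the $Q$-admissible functors with finitely presented domain, and obtain a Yoneda structure on $\Cat$ in which $\Ce$ takes the place of $\Set$ (Theorem \ref{thm:yoneda}).

Kelly and Lack \cite{kl} proved that lax-idempotent 2-monads are coreflective among finitary 2-monads. Our result is of a related kind, but it computes the universal doctrine. The idea that computable structures are those which can be finitely presented with auxiliary generators goes back to the Herbrand--G\"odel definition of recursive function and to the embedding theorems of Higman \cite{higman} and Murskii \cite{murskii}; see also \cite{bt}. Lemma \ref{lem:numerals} is a version of this idea and is close to Burroni's work. We include its proof because we need a particular form of it.

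\section{Background}

We collect here what we need about KZ doctrines, finitely presented categories and computability. Throughout, $\Cat$ is the 2-category of small categories.

\begin{defn}
A 2-cell $\delta\colon F\to TH$ exhibits $T$ as a \emph{left extension} of $F$ along $H$ if, for every $M$, the map $t\mapsto tH\cdot\delta$ is a bijection from 2-cells $T\to M$ to 2-cells $F\to MH$. A functor $E$ \emph{respects} this extension if $E\delta$ also exhibits a left extension.
\end{defn}

\begin{defn}[{\cite[Definition 3.1]{mw}}]\label{def:kz}
A \emph{KZ doctrine} $(P,y)$ on $\Cat$ gives a functor $y_\A\colon\A\to P\A$ for each category $\A$, and for each $F\colon\A\to P\B$ a left extension
\[
\xymatrix@=1.2em{P\A\ar[rr]^{\overline F}\ar@{}[dr]|-{\stackrel{c_F}{\Longleftarrow}} && P\B\\ & \\ \A\ar[uu]^{y_\A}\ar[uurr]_{F}}
\]
with $c_F$ invertible, such that:

(a) $\overline{y_\A}$ and $c_{y_\A}$ are identities;

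(b) $\overline G$ respects $\overline F$ for every $G\colon\B\to P\C$.

The doctrine is \emph{locally fully faithful} if every $y_\A$ is fully faithful.
\end{defn}

Setting $PH=\overline{y_\B H}$ for $H\colon\A\to\B$ makes $P$ a pseudofunctor and $y$ pseudonatural \cite{mw}. We suppress the resulting constraints.

\begin{defn}
A category $\X$ is \emph{$P$-cocomplete} if $y_\X$ has a left adjoint with invertible counit. Equivalently \cite[Proposition 6]{walker}, each $G\colon\B\to\X$ has a left extension $\overline G$ along $y_\B$, exhibited by an isomorphism, which respects the extensions $\overline F$ above. A functor between $P$-cocomplete categories is a \emph{$P$-homomorphism} if it respects all left extensions along the $y_\B$.

For two KZ doctrines we write $P\le P'$ if every $P'$-cocomplete category is $P$-cocomplete and every $P'$-homomorphism is a $P$-homomorphism.
\end{defn}

Since $P\A$ is the free $P$-cocomplete category on $\A$, two doctrines with $P\le P'\le P$ are equivalent.

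\begin{defn}
A functor $H\colon\A\to\B$ is \emph{$P$-admissible} if $y_\A$ has a left extension $\varphi_H\colon y_\A\to R_HH$ along $H$ which is respected by every $P$-homomorphism out of $P\A$.
\end{defn}

\begin{prop}[{\cite{bf}, \cite[Section 3]{walker}}]\label{prop:adm}
A functor $H\colon\A\to\B$ is $P$-admissible if and only if $PH$ has a right adjoint $\mathrm{res}_H$. One may then take $R_H=\mathrm{res}_H\,y_\B$, with $\varphi_H$ the restriction of the unit along $y_\A$. The $P$-admissible functors are closed under composition and include every $y_\A$.
\end{prop}

\begin{defn}[\cite{sw}]
A \emph{Yoneda structure} has a class $\mathbf I$ of \emph{admissible} 1-cells, which is a \emph{right ideal}: it is closed under precomposition with arbitrary 1-cells. An object is admissible if its identity is. For each admissible $\A$ there is given an admissible $y_\A\colon\A\to P\A$, and for each admissible $H\colon\A\to\B$ with $\A$ admissible a 2-cell $\varphi_H\colon y_\A\to R_HH$. The axioms are as follows.

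(a) $\varphi_H$ exhibits $R_H$ as a left extension, and $H$ as an absolute left lifting. In $\Cat$ the latter means that it induces bijections $\B(Ha,b)\cong P\A(y_\A a,R_Hb)$.

(b) The identity 2-cell exhibits $\id_{P\A}$ as a left extension of $y_\A$ along itself.

(c) For admissible $\A$, $\B$, $H\colon\A\to\B$ and $K\colon\B\to\C$, the pasting of $\varphi_{y_\B H}$ and $\varphi_K$ exhibits $R_{y_\B H}R_K$ as a left extension of $y_\A$ along $KH$.

One may also ask for the following.

(d) For $H$ as in (a), any 2-cell $y_\A\to MH$ exhibiting $H$ as an absolute left lifting exhibits $M$ as a left extension.
\end{defn}

\begin{thm}[{\cite[Theorem 18]{walker}}]\label{thm:walker}
For a locally fully faithful KZ doctrine $P$, the data of Proposition \ref{prop:adm} satisfy axioms (a)--(c) for all $P$-admissible maps.
\end{thm}

A category is \emph{finitely presented} (f.p.) if it is given by finitely many objects, generating arrows and relations. These are the finitely presentable objects of the ordinary category $\Cat$. They are closed under finite colimits, finite products and retracts.

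\begin{defn}
Let $H\colon\A\to\B$ with $\A$ f.p. A \emph{stage} of $H$ is a factorization
\[
\xymatrix{\A\ar[r]^{L}&\C\ar[r]^{G}&\B}
\]
of $H$ with $\C$ f.p. A \emph{later} stage is a stage $(\C',L',G')$ together with a functor $I\colon\C\to\C'$ such that $IL=L'$ and $G'I=G$.

A KZ doctrine $P$ is \emph{finitary} if it sends filtered colimits in $\Cat$ to bicolimits.
\end{defn}

The stages of $H$ form a filtered category with colimit $\B$. We use two standard facts. Filtered colimits in $\Cat$ are bicolimits. For $\C$ f.p., the 2-functor $\Cat(\C,-)$ preserves filtered bicolimits, so that functors out of $\C$, transformations between them, and equations between these all lift to some term of the diagram.

\begin{defn}
A \emph{c.e.\ set} is the quotient of a computably enumerable set of natural numbers, called \emph{codes}, by a computably enumerable equivalence relation. A function between c.e.\ sets is \emph{computable} if it is induced by a partial computable function on codes. These form a small category $\Ce$.
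\end{defn}

Up to isomorphism, the nonempty objects of $\Ce$ are the positive equivalences of Ershov \cite{ershov}. The category $\Ce$ has finite products and finite colimits, formed as in $\Set$. Each nonempty c.e.\ set receives a computable surjection from $\N$. By searching through codes, any computable function out of $\N$ lifts along any computable surjection, and any computable bijection has a computable inverse. The hom-sets of an f.p.\ category are c.e.\ sets, coded by words in the generators, and every functor between f.p.\ categories is computable on hom-sets.

\section{Computable Presheaves and Computable Colimits}

For an f.p.\ category $\A$ we write
\[
\widehat\A=[\A^{\op},\Ce]
\]
and call its objects \emph{computable presheaves}. The forgetful functor to $[\A^{\op},\Set]$ is faithful and reflects isomorphisms. As $\A$ has finitely many generators, the action $\phi(a')\times\A(a,a')\to\phi(a)$ on any $\phi\in\widehat\A$ is computable. So we have a Yoneda embedding $y\colon\A\to\widehat\A$ with $\widehat\A(ya,\phi)\cong\phi(a)$.

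Let $\J$ and $\B$ be f.p., let $K\colon\J\to\widehat\B$, and let $\phi\in\widehat\J$. The usual weighted colimit $\phi*K$ of presheaves has values
\[
(\phi*K)(b)=\Big(\sum_{j}\phi(j)\times Kj(b)\Big)\Big/\sim,
\]
where it suffices to impose one relation for each generator of $\J$. This is a finite colimit in $\Ce$, so we obtain a functor $T_K=-*K\colon\widehat\J\to\widehat\B$ with $T_K\,y\cong K$. For $G\colon\J\to\B$ we write $G_!=T_{yG}$. It is left adjoint to restriction along $G$.

We now extend $\A\mapsto\widehat\A$ to all categories in a finitary way.

\begin{defn}
For a category $\A$, an object of $Q\A$ is a pair $(F,\phi)$ with $F\colon\J\to\A$, $\J$ f.p.\ and $\phi\in\widehat\J$. Here $\J$ ranges over a fixed set of representatives. An arrow $(F,\phi)\to(F',\phi')$ is represented by a stage
\[
\xymatrix@C=3.5em{\J+\J'\ar[r]^-{(F_0,F_0')}&\C\ar[r]^{G}&\A}
\]
of $(F,F')$ and an arrow $F_{0!}\phi\to F'_{0!}\phi'$ of $\widehat\C$. Representatives are identified when they agree at a later stage, and are composed at a common stage. We define $y_\A\colon\A\to Q\A$ by $y_\A a=(a\colon\mathbf1\to\A,\,1)$.
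\end{defn}

For $M\colon\A\to\X$ we put $QM(F,\phi)=(MF,\phi)$. For $\tau\colon M\to M'$, the component of $Q\tau$ at $(F,\phi)$ is the canonical arrow at the stage $\J\times\mathbf2\to\X$ determined by $\tau F$. The following properties are immediate from the definition.

(Q1) $Q$ is a 2-functor, $y$ is 2-natural, and each $y_\A$ is fully faithful.

(Q2) $Q$ preserves filtered colimits, since its objects, arrows and equations involve only functors out of f.p.\ categories.

(Q3) If $\A$ is f.p.\ then there is a terminal stage, so $(F,\phi)\mapsto F_!\phi$ is an equivalence $Q\A\simeq\widehat\A$. Under it $y_\A$ is the Yoneda embedding and $QG$ is $G_!$. We use this as an identification.

\begin{defn}
A \emph{computable cocone} in $\X$ with diagram $F\colon\J\to\X$, weight $\phi\in\widehat\J$ and vertex $x$ is an arrow $\lambda\colon(F,\phi)\to y_\X x$ of $Q\X$. It is \emph{universal} if every computable cocone $(F,\phi)\to y_\X x'$ is $y_\X(m)\cdot\lambda$ for a unique $m\colon x\to x'$.

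We call $\X$ \emph{computably cocomplete} if every object of $Q\X$ has a universal cocone, that is, if $y_\X$ has a left adjoint. A functor $M$ is \emph{computably cocontinuous} if $QM$ preserves universal cocones.
\end{defn}

Explicitly, $\lambda$ is represented by an f.p.\ category $\C$ with $G\colon\C\to\X$, lifts $F_0$ and $c$ of $F$ and $x$, and a computable transformation $\phi\to\C(F_0-,c)$. Applying $G$ gives an ordinary cocone $\phi\to\X(F-,x)$, which we call the \emph{underlying cocone}. Note that $\X$ is an ordinary category with no added structure.

\begin{lem}\label{lem:basic}
(1) Left adjoints are computably cocontinuous.

(2) Let $\X$ be a filtered colimit of computably cocomplete categories $\X_i$ along computably cocontinuous functors. Then $\X$ is computably cocomplete and the coprojections are computably cocontinuous. A functor out of $\X$ is computably cocontinuous if its restriction to each $\X_i$ is.
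\end{lem}

\begin{proof}
(1) Let $L\dashv R$ with $L\colon\X\to\Y$, and let $u\to yx$ be universal. Then $QL\dashv QR$, so
\[
Q\Y(QLu,yz)\cong Q\X(u,yRz)\cong\X(x,Rz)\cong\Y(Lx,z).
\]

(2) A universal cocone in $\X_i$ remains universal in each later term. By (Q2) it is therefore universal in $\X$. Every object of $Q\X$ comes from some $Q\X_i$, so it has a universal cocone of this form, and universal cocones are unique up to isomorphism.
\end{proof}

The next lemma is the analogue of the colimit formula for left extensions.

\begin{lem}\label{lem:ext}
Suppose we have functors $H\colon\A\to\B$ and $n\colon\B\to Q\A$, a natural transformation $\theta\colon QH\,n\to y_\B$, and arrows $\nu_a\colon ya\to nHa$ with $\theta_{Ha}\cdot QH(\nu_a)=\id$. For $F\colon\A\to\X$, $M\colon\B\to\X$ and $\tau\colon F\to MH$, put
\[
\lambda^\tau_b=QM(\theta_b)\cdot(Q\tau)_{nb}\colon QF(nb)\to yMb .
\]
If $\delta\colon F\to TH$ is such that every $\lambda^\delta_b$ is universal, then $\delta$ exhibits $T$ as a left extension.
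\end{lem}

\begin{proof}
The cocones $\lambda^\tau_b$ are natural in $b$. They determine $\tau$, because $\lambda^\tau_{Ha}\cdot QF(\nu_a)=y(\tau_a)$. For $t\colon T\to M$, naturality of $Qt$ gives $\lambda_b^{tH\cdot\delta}=y(t_b)\cdot\lambda^\delta_b$. Hence $tH\cdot\delta=\tau$ if and only if $y(t_b)\cdot\lambda^\delta_b=\lambda^\tau_b$ for all $b$. By universality these equations have a unique solution $(t_b)$, and it is natural in $b$.
\end{proof}

\section{Finitely Determined Functors}

To show that $Q$ is a KZ doctrine we must control arbitrary functors out of $Q\A$, which are not assumed to be computable in any sense. This is possible because the Yoneda embedding satisfies the following finiteness condition.

\begin{defn}
Let $\A$ be f.p. A functor $H\colon\A\to\B$ is \emph{finitely determined} if:

(D1) for each $b\in\B$ there are a stage $(\C,L,G)$ and an object $c$ with $Gc=b$ such that $\C(La,c)\to\B(Ha,b)$ is surjective for all $a$;

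(D2) for each stage $(\C,L,G)$ there is a single later stage which identifies every pair of arrows $La\to c$ of $\C$ identified by $G$.
\end{defn}

Every functor between f.p.\ categories is finitely determined, as $\B$ is then itself a stage.

\begin{lem}\label{lem:nerve}
Let $H\colon\A\to\B$ be finitely determined.

(1) A computable cocone in $\B$ whose diagram has the form $HF$ is determined by its underlying cocone.

(2) The functor $b\mapsto\B(H-,b)$ lifts to a functor $n_H\colon\B\to\widehat\A$, and there is a natural $\theta\colon QH\,n_H\to y_\B$ whose underlying cocones are identities. Together with the transformation $\nu\colon y\to n_HH$ given by the action of $H$ on arrows, these satisfy the hypothesis $\theta_{Ha}\cdot QH(\nu_a)=\id$ of Lemma \ref{lem:ext}.
\end{lem}

\begin{proof}
(1) Two such cocones with the same weight $\phi$ and vertex are represented by maps $\phi\to\C(LF-,c)$ for a common stage $(\C,L,G)$ of $H$. If they agree in $\B$, they agree at the later stage given by (D2).

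(2) Given $b$, choose $(\C,c)$ by (D1) and then a later stage $\C'$ by (D2). Code the elements of $\B(Ha,b)$ by the arrows $La\to c$ of $\C$. Two codes are equivalent exactly when they become equal in $\C'$, which is a computably enumerable condition. This defines $n_Hb\in\widehat\A$. The computable map $n_Hb\to\C'(L'-,Ic)$ represents a cocone $\theta_b$ whose underlying cocone is the identity.

We claim that the underlying cocone of any $\lambda\colon(H,\phi)\to yb$ is computable as a map $\phi\to n_Hb$. Represent $\lambda$ at a stage $\C''$ later than $\C$, with vertex the image of $c$, and choose $\C'''$ for $\C''$ by (D2). Given $w\in\phi(a)$, search for an arrow $La\to c$ of $\C$ which becomes equal to $\lambda(w)$ in $\C'''$. By (D1) and (D2) the search succeeds, and it returns a code for the image of $w$.

Applying the claim to $y(m)\cdot\theta_b$ shows that each $m\colon b\to b'$ induces a computable map $n_Hb\to n_Hb'$. Naturality of $\theta$ and the equation involving $\nu$ hold for the underlying cocones, and so they hold by (1).
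\end{proof}

\begin{lem}\label{lem:numerals}
Given finitely many computable functions $\N\to\N$, there are an f.p.\ category $\D$, objects $o,N\in\D$ and a functor $M\colon\D\to\Ce$ such that $Mo=1$, $MN=\N$, each given function is the image of an endomorphism of $N$, and $M\colon\D(o,N)\to\N$ is a bijection.
\end{lem}

\begin{proof}
A \emph{system} is a finite set of computable functions between the sets $\N^k$, $k\ge0$, which contains the zero map $0\colon\N^0\to\N^k$ and the coordinate successors $s_1,\dots,s_k$ for each $\N^k$ with $k\geq1$ that occurs. For $x\in\N^k$ let $s^x$ be the word $s_1^{x_1}\cdots s_k^{x_k}$ and let $\bar x$ be the word $s^x0$. Both are empty if $k=0$.

A system is \emph{complete} if there is a finite set of true equations between composable words from which we can derive $f\bar x=\overline{f(x)}$ for every $f$ in the system and every $x$. We always include the equations $s_is_j=s_js_i$, which give this for the successors. Call a function \emph{good} if it belongs to a complete system.

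A finite union of complete systems is complete. If $\D$ is presented by a complete system and its equations, then every arrow $\N^0\to\N$ of $\D$ equals some $\bar n$, and different $\bar n$ have different values. So it suffices to show that every computable $f\colon\N\to\N$ is good. We do this in five steps.

\emph{Affine maps.} The map $\ell(x)=b+\sum_ix_ia_i$, with $b,a_i\in\N^m$, is good by the equations $\ell\bar0=\bar b$ and $\ell s_i=s^{a_i}\ell$. This covers constants, projections, diagonals and permutations.

\emph{Composites.} If $f$ and $g$ are good then so is their composite, by the equation which defines it.

\emph{Products.} Given a complete system, form the system generated by the functions $f\times\N\colon\N^{k+1}\to\N^{m+1}$ for its members $f$. Take the original equations multiplied by $\N$, together with $(0\times\N)0=0$ and $(f\times\N)s_{k+1}=s_{m+1}(f\times\N)$. We derive $\overline{(x,t)}=s_{k+1}^t(\bar x\times\N)0$, and hence
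\[
(f\times\N)\overline{(x,t)}=s_{m+1}^t(f\bar x\times\N)0=s_{m+1}^t(\overline{f(x)}\times\N)0=\overline{(f(x),t)}.
\]
So $f\times\N$ is good. Using permutations and diagonals, good functions are closed under pairing.

\emph{Iteration.} Let $h\colon\N^k\to\N^k$ be good, and put $h^\sharp(x,t)=h^t(x)$ and $\iota(x)=(x,0)$. Since $\overline{(x,t)}=s_{k+1}^t\iota\bar x$ is derivable, the equations $h^\sharp\iota=\id$ and $h^\sharp s_{k+1}=hh^\sharp$ show that $h^\sharp$ is good. A primitive recursion with step function $g$ is obtained by iterating $(x,t,r)\mapsto(x,t+1,g(x,t,r))$. Hence all primitive recursive functions are good.

\emph{Computable functions.} The graph of a computable $f$ is a nonempty computably enumerable set, so it is the range of $k\mapsto(\alpha(k),\beta(k))$ for some primitive recursive $\alpha$ and $\beta$ \cite[Section II.1]{odifreddi}. Adjoin the equation $f\alpha=\beta$. Given $n$, choose $k$ with $\alpha(k)=n$. Then $f\bar n=f\alpha\bar k=\beta\bar k=\overline{f(n)}$.
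\end{proof}

\begin{prop}\label{prop:higman}
For every f.p.\ category $\A$, the Yoneda embedding $y\colon\A\to\widehat\A$ is finitely determined.
\end{prop}

\begin{proof}
\textsc{Part 1:} \emph{For any $G_0\colon\C_0\to\widehat\A$ with $\C_0$ f.p., there are a stage $(\C,L,G)$ of $y$ and a functor $I\colon\C_0\to\C$ with $GI=G_0$, such that
\[
\C(La,Ic)\to\widehat\A(ya,G_0c)\cong G_0c(a)
\]
is a bijection for all $a$ and $c$.}

For each of the finitely many pairs $(a,c)$ with $G_0c(a)$ nonempty, choose a computable surjection $q_{a,c}\colon\N\to G_0c(a)$. For each such pair, each generator $e\colon a'\to a$ of $\A$ and each generator $u\colon c\to c'$ of $\C_0$, choose computable functions $f_{e,c}$ and $f_{a,u}$ on $\N$ with
\[
q_{a,c}(n)\cdot e=q_{a',c}(f_{e,c}(n)),\qquad G_0u(q_{a,c}(n))=q_{a,c'}(f_{a,u}(n)).
\]
Also choose computable $r_{a,c}$ and $r'_{a,c}$ such that the pairs $(r_{a,c}(k),r'_{a,c}(k))$ enumerate the kernel of $q_{a,c}$. Apply Lemma \ref{lem:numerals} to all these functions to get $\D$ and $M$. We use the same names for chosen lifts of the functions to $\D$, and write $\bar n\colon o\to N$ for the arrow with value $n$.

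Let $\C$ be obtained from the disjoint union of $\D\times\A$ and $\C_0$ by adjoining arrows $\hat q_{a,c}\colon(N,a)\to c$, subject to
\begin{align}
\hat q_{a,c}\cdot(1,e)&=\hat q_{a',c}\cdot(f_{e,c},1),\label{r1}\\
u\cdot\hat q_{a,c}&=\hat q_{a,c'}\cdot(f_{a,u},1),\label{r2}\\
\hat q_{a,c}\cdot(r_{a,c},1)&=\hat q_{a,c}\cdot(r'_{a,c},1).\label{r3}
\end{align}
This category is f.p. Let $I$ be the inclusion and put $La=(o,a)$. Define $G$ to be $G_0$ on $\C_0$, to be $(d,a)\mapsto Md\times ya$ on $\D\times\A$, and to send $\hat q_{a,c}$ to $(n,m)\mapsto q_{a,c}(n)\cdot m$. The three relations are preserved, by our choices. Identifying $1\times ya$ with $ya$, we have $GL=y$.

No generator leads from $\C_0$ back to $\D\times\A$. So each arrow $La\to Ic$ has the form $v\cdot\hat q_{a_1,c_1}\cdot(\bar n,m)$, with $v$ in $\C_0$ and $m$ in $\A$. Removing the generators of $m$ one at a time by \eqref{r1}, and those of $v$ by \eqref{r2}, we bring it to the form $\hat q_{a,c}\cdot(\bar n,1)$ for some new $n$. This arrow is sent to $q_{a,c}(n)$, so our map is surjective. If $q_{a,c}(n)=q_{a,c}(n')$, then $(n,n')=(r_{a,c}(k),r'_{a,c}(k))$ for some $k$. Composing \eqref{r3} with $(\bar k,1)$ then shows that the corresponding arrows are equal, so the map is injective.

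\textsc{Part 2:} \emph{Conditions (D1) and (D2) hold.}

For (D1), take $\C_0=\mathbf1$ in Part 1. For (D2), let $(\C_0,L_0,G_0)$ be a stage of $y$ and apply Part 1 to $G_0$. The bijection provides arrows $\omega_a\colon La\to IL_0a$ with $G\omega_a=\id_{ya}$, and shows that they are natural in $a$. Let $\C'$ be the f.p.\ category obtained from $\C$ by making each $\omega_a$ an identity. Then $G$ descends to $\C'$, where $L=IL_0$, so $\C'$ is a stage later than $\C_0$. Suppose $m,m'\colon L_0a\to c$ are identified by $G_0$. Then $Im\cdot\omega_a=Im'\cdot\omega_a$ in $\C$ by Part 1, and so $Im=Im'$ in $\C'$.
\end{proof}

\begin{prop}\label{prop:colim}
For every f.p.\ category $\B$, the category $\widehat\B$ is computably cocomplete. A computable cocone in $\widehat\B$ is universal if and only if its underlying cocone is a colimit in $[\B^{\op},\Set]$.
\end{prop}

\begin{proof}
Let $K\colon\J\to\widehat\B$ and $\phi\in\widehat\J$. By Proposition \ref{prop:higman} we may apply Lemma \ref{lem:nerve} to $y\colon\J\to\widehat\J$. The Yoneda bijection $n_y\phi\to\phi$ is computable: a code is a word in finitely many fixed computable maps, and we evaluate it at an identity. So this bijection is an isomorphism in $\widehat\J$. We thus have a computable cocone $\theta_\phi$ in $\widehat\J$, with diagram $y$ and with weight and vertex $\phi$, whose underlying cocone is the Yoneda isomorphism.

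Let $\kappa_K$ be $QT_K(\theta_\phi)$, regarded as a cocone with diagram $K$ by means of $T_K\,y\cong K$. Its underlying cocone is the colimit cocone of $\phi*K$ in $[\B^{\op},\Set]$. Hence an arrow out of $\phi*K$ is determined by its composite with $\kappa_K$.

We must show that every computable cocone $\lambda$ with diagram $K$ and weight $\phi$ factors through $\kappa_K$. By definition $\lambda=QG(\lambda_0)$, where $G\colon\C\to\widehat\B$ has f.p.\ domain and $\lambda_0$ is a computable cocone in $\C$, with diagram $K_0$ and vertex $c$ say. This $\lambda_0$ amounts to an arrow $m_0\colon\phi*yK_0\to yc$ of $\widehat\C$. In $\widehat\C$ we have two computable cocones with diagram $yK_0$, namely the image of $\lambda_0$ under the Yoneda embedding and the composite of $\kappa_{yK_0}$ with $m_0$. They have the same underlying cocone, so they are equal by Lemma \ref{lem:nerve}(1).

Now apply $QT_G$. The canonical isomorphisms $T_G\,y\cong G$ and $T_GT_{yK_0}\cong T_K$ agree on representables. They turn the first cocone into $\lambda$, and the second into the composite of $\kappa_K$ with $T_G(m_0)$. So $\kappa_K$ is universal.

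Finally, $\lambda$ is universal if and only if the induced arrow out of $\phi*K$ is invertible. This holds if and only if that arrow is bijective.
\end{proof}

\begin{thm}\label{thm:Q}
$(Q,y)$ is a finitary locally fully faithful KZ doctrine. The $Q$-cocomplete categories are the computably cocomplete ones, and the $Q$-homomorphisms are the computably cocontinuous functors between them.
\end{thm}

\begin{proof}
\textsc{Part 1:} \emph{Each $Q\A$ is computably cocomplete, and each $QM$ is computably cocontinuous.}

For f.p.\ categories this follows from Proposition \ref{prop:colim}, because $G_!$ is the restriction of a cocontinuous functor between presheaf categories. The general case follows from (Q2) and Lemma \ref{lem:basic}(2). For the second assertion, note that the restriction of $M$ along any functor with f.p.\ domain factors through an f.p.\ category.

\textsc{Part 2:} \emph{A computably cocontinuous functor $T\colon Q\A\to\X$ is a left extension of $Ty_\A$ along $y_\A$, exhibited by the identity.}

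For $\A$ f.p., Lemma \ref{lem:nerve} and the isomorphism $n_y\cong\id$ found above give a natural transformation $\theta\colon Qy_\A\to y_{Q\A}$ with $\theta y_\A=\id$. Its component at $(F,\phi)$ is the unique computable cocone lying over the tautological cocone $\phi\to Q\A(y_\A F-,(F,\phi))$. It is universal by Proposition \ref{prop:colim}. For $G$ between f.p.\ categories, $QG$ preserves tautological cocones, so by uniqueness it preserves $\theta$.

Passing to filtered colimits, we obtain $\theta$ with $\theta y_\A=\id$ for every $\A$, and its components are universal by Part 1. Now apply Lemma \ref{lem:ext} with $H=y_\A$ and with $n$, $\nu$ and $\delta$ identities.

\textsc{Part 3:} \emph{The axioms hold.}

Let $\X$ be computably cocomplete, with $S\dashv y_\X$. The counit is invertible since $y_\X$ is fully faithful. For $F\colon\A\to\X$ put $\overline F=S\,QF$. Then $\overline Fy_\A\cong F$, and $\overline F$ is computably cocontinuous by Part 1 and Lemma \ref{lem:basic}(1). So it is a left extension of $F$, by Part 2. Identities and composites of computably cocontinuous functors are computably cocontinuous. Part 2 therefore allows us to choose $\overline{y_\A}$ to be the identity, and gives axiom (b) of Definition \ref{def:kz}. It also shows that $QM$ is the left extension of $yM$. So the pseudofunctor of the doctrine is $Q$, which is finitary by (Q2).

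The description of the $Q$-cocomplete categories is now immediate. A computably cocontinuous $E\colon\X\to\Y$ between them respects each $\overline F$, by Part 2. Conversely, if $E$ is a $Q$-homomorphism then $ES\cong\overline E$ is computably cocontinuous. Every universal cocone in $\X$ is isomorphic to some $QS(\theta_u)$, and so is preserved by $E$.
\end{proof}

\section{The Largest Finitary KZ Doctrine}

We now compare $Q$ with an arbitrary finitary doctrine $P$, whose unit we write as $p$. The link between them is admissibility.

\begin{prop}\label{prop:char}
For a functor $H\colon\A\to\B$ with $\A$ f.p., the following are equivalent:

(1) $H$ is $P$-admissible for some finitary locally fully faithful KZ doctrine $P$;

(2) $H$ is finitely determined;

(3) $H$ is $Q$-admissible.

In this case, for every computably cocontinuous $T\colon Q\A\to\X$, the 2-cell $T\nu$ exhibits $Tn_H$ as a left extension of $Ty_\A$ along $H$.
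\end{prop}

\begin{proof}
$(3)\implies(1)$: This is Theorem \ref{thm:Q}.

$(2)\implies(3)$: Use the data $n_H$, $\theta$ and $\nu$ of Lemma \ref{lem:nerve}. In the notation of Lemma \ref{lem:ext}, the cocone $\lambda^\nu_b$ in $\widehat\A$ lies over the Yoneda cocone of $n_Hb$. It is therefore universal by Proposition \ref{prop:colim}. Hence $\lambda^{T\nu}_b=QT(\lambda^\nu_b)$ is universal, and Lemma \ref{lem:ext} gives the last assertion. Taking $T$ to be the identity, and then any $Q$-homomorphism, gives (3).

$(1)\implies(2)$: Write $\varphi=\varphi_H$, and let $\varepsilon\colon PH\,R_H\to p_\B$ be the restriction along $p_\B$ of the counit of $PH\dashv\mathrm{res}_H$. A triangle identity gives $\varepsilon_{Ha}\cdot PH(\varphi_a)=\id$. For $m\colon Ha\to b$ put $\tilde m=R_H(m)\cdot\varphi_a\colon pa\to R_Hb$. Naturality of $\varepsilon$ then gives
\begin{equation}\label{eq:eps}
\varepsilon_b\cdot PH(\tilde m)=p(m).
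\end{equation}

Let $(\C,L,G)$ be a stage of $H$. Since $P$ is finitary, $P\B$ is the filtered bicolimit of the categories $P\C'$ over the later stages $(\C',L',G')$. Since $\C$ is f.p., for some such stage, with comparison $I\colon\C\to\C'$, the transformation $\varepsilon G$ lifts to
\[
\varepsilon'\colon PL'\,R_H\,G\longrightarrow p_{\C'}I\colon\C\to P\C'.
\]
As $\A$ has finitely many objects, we may also assume that $\varepsilon'_{La}\cdot PL'(\varphi_a)=\id$ for all $a$. Because $p_{\C'}$ is fully faithful, we can define a function
\[
\sigma\colon\B(Ha,Gc)\to\C'(L'a,Ic),\qquad p(\sigma m)=\varepsilon'_c\cdot PL'(\tilde m).
\]

Applying $PG'$ and using \eqref{eq:eps}, we find $G'(\sigma m)=m$. So $\C'(L'a,Ic)\to\B(Ha,Gc)$ is surjective. Every object of $\B$ has the form $Gc$ for some stage, so this proves (D1).

If $m=Gm_0$ with $m_0\colon La\to c$, then naturality of $\varepsilon'$ gives
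\[
p(\sigma m)=\varepsilon'_c\cdot PL'(R_HGm_0)\cdot PL'(\varphi_a)=p(Im_0)\cdot\varepsilon'_{La}\cdot PL'(\varphi_a)=p(Im_0).
\]
Thus $Im_0=\sigma(Gm_0)$ depends only on $Gm_0$. This proves (D2).
\end{proof}

The next lemma needs no finiteness. In it, $G_!$ denotes left extension of ordinary presheaves.

\begin{lem}\label{lem:natural}
Let $(P,p)$ be a locally fully faithful KZ doctrine, and define $N_\A\colon P\A\to[\A^{\op},\Set]$ by $N_\A x=P\A(p-,x)$. For every $G\colon\A\to\B$, the transformation $\gamma\colon G_!N_\A\to N_\B\,PG$ given by the action of $PG$ on arrows is invertible.
\end{lem}

\begin{proof}
Let $\X$ be a small full subcategory of $[\B^{\op},\Set]$ containing the representables and the images of $G_!N_\A$ and $N_\B$. Let $Y\colon\B\to\X$ be the Yoneda embedding. An arrow $s\colon PY(w)\to p_\X z$ of $P\X$ determines a map of presheaves $\hat s\colon N_\B w\to z$. It sends $m\colon pb\to w$ to the element of $z(b)$ corresponding to $s\cdot PY(m)\colon p_\X Yb\to p_\X z$, using that $p_\X$ is fully faithful. This construction is natural in $w$ and $z$.The functor $PY$ is a left extension along $p_\B$, and by axiom (b) the functor $PY\,PG$ is a left extension along $p_\A$. So there are unique transformations
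\[
\alpha\colon PY\to p_\X N_\B,\qquad\beta\colon PY\,PG\to p_\X G_!N_\A
\]
restricting along $p_\B$ and $p_\A$ to the canonical isomorphisms. Naturality of $\alpha$ with respect to arrows $pb\to w$ shows that $\hat\alpha_w=\id$. Uniqueness gives $p_\X\gamma\cdot\beta=\alpha\,PG$, and hence $\gamma\cdot\hat\beta=\id$.

As $\gamma_{pa}$ is invertible, the natural transformation $\hat\beta\cdot\gamma$ is the identity at each $pa$. Every element of $G_!N_\A x$ is in the image of $G_!N_\A(m)$ for some $m\colon pa\to x$. So $\hat\beta\cdot\gamma=\id$.
\end{proof}

\begin{thm}\label{thm:main}
The doctrine $Q$, which satisfies $Q\A\simeq[\A^{\op},\Ce]$ for finitely presented $\A$, is the largest finitary locally fully faithful KZ doctrine on $\Cat$. That is, it is such a doctrine, and $P\le Q$ for every such doctrine $P$.
\end{thm}

\begin{proof}
The first assertion is Theorem \ref{thm:Q}. Let $(P,p)$ be finitary and locally fully faithful, and let $\X$ be $Q$-cocomplete. For $F\colon\A\to\X$ we write $\overline F\colon Q\A\to\X$ for its extension along $y_\A$.

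\textsc{Part 1:} \emph{For $\A$ f.p., each $F\colon\A\to\X$ has a left extension along $p_\A$, exhibited by an isomorphism and respected by $Q$-homomorphisms.}

The functor $p_\A$ is $P$-admissible, so it is finitely determined by Proposition \ref{prop:char}. Write $n_\A=n_{p_\A}\colon P\A\to\widehat\A$ for the resulting lift of $N_\A$. The transformation $\nu$ is invertible because $p_\A$ is fully faithful. By the last assertion of Proposition \ref{prop:char}, applied to $\overline F$ and to its composites with $Q$-homomorphisms, $\overline Fn_\A$ is the required extension.

\textsc{Part 2:} \emph{For $G\colon\A\to\B$ between f.p.\ categories and $F\colon\B\to\X$, the functor $\overline Fn_\B\,PG$ is a left extension of $FG$ along $p_\A$, exhibited by the canonical isomorphism.}

By Part 1, $G_!n_\A$ is the left extension of $yG\colon\A\to\widehat\B$ along $p_\A$. So we have a comparison $G_!n_\A\to n_\B\,PG$ of functors into $\widehat\B$. On underlying presheaves it agrees with $\gamma$ at the objects $pa$, and hence everywhere, as at the end of the proof of Lemma \ref{lem:natural}. It is therefore bijective, and so invertible in $\widehat\B$. Now apply the $Q$-homomorphism $\overline F$.

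\textsc{Part 3:} \emph{The assertion of Part 1 holds for every $\A$.}

Write $\A$ as a filtered colimit of f.p.\ categories $\A_i$. Since $P$ is finitary, restriction along $p_\A$ is the bilimit of the restriction functors
\[
\Cat(P\A_i,\X)\to\Cat(\A_i,\X).
\]
By Part 1 each of these has a left adjoint with invertible unit. By Part 2 the mates of the transition squares are invertible. So the left adjoints form a pseudonatural transformation, and induce a left adjoint with invertible unit between the bilimits. The resulting extensions are computed separately for each $i$. They are therefore respected by $Q$-homomorphisms.

\textsc{Part 4:} \emph{$P\le Q$.}

Let $c\colon\id_\X\cong Sp_\X$ exhibit $S$ as the left extension of $\id_\X$ along $p_\X$. By axiom (a) of Definition \ref{def:kz} there is a unique $\eta\colon\id_{P\X}\to p_\X S$ with $\eta p_\X=p_\X c$. Then $\eta$ and $c^{-1}$ satisfy one triangle identity by construction. The other is an equation between 2-cells out of $S$, so it may be checked after restriction along $p_\X$. There it reads $Sp_\X c=cSp_\X$, which holds because $c$ is natural and invertible. Thus $S\dashv p_\X$ with invertible counit, and $\X$ is $P$-cocomplete. By Part 3, every $Q$-homomorphism is a $P$-homomorphism.
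\end{proof}

The comparison $P\mathbf1\to Q\mathbf1\simeq\Ce$ gives the following description of the computable functions.

\begin{cor}\label{cor:church}
A function $f\colon\N\to\N$ is computable if and only if there are a finitary locally fully faithful KZ doctrine $(P,p)$ on $\Cat$ and arrows $0\colon p(*)\to x$ and $s,g\colon x\to x$ in $P\mathbf1$ such that $k\mapsto s^k0$ is a bijection $\N\to P\mathbf1(p(*),x)$ and $gs^k0=s^{f(k)}0$ for all $k$.
\end{cor}

\begin{proof}
If $f$ is computable, take $P=Q$ and $x=\N$. Conversely, apply $n_{\mathbf1}\colon P\mathbf1\to\Ce$. Since $s$ acts computably, $k\mapsto s^k0$ is a computable bijection $\N\to n_{\mathbf1}x$, and so is an isomorphism. It identifies $f$ with the computable function $n_{\mathbf1}g$.
\end{proof}

Since all functors between f.p.\ categories are $Q$-admissible, we can also supply the right ideal missing from Theorem \ref{thm:walker}.

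\begin{thm}\label{thm:yoneda}
Let $\mathbf I$ be the class of functors $HF$ with $H$ finitely determined and $F$ arbitrary. Then $\mathbf I$ is the class of admissible maps of a Yoneda structure on $\Cat$ satisfying axiom (d). The admissible objects are the f.p.\ categories, and the presheaf object of $\A$ is $[\A^{\op},\Ce]$.
\end{thm}

\begin{proof}
Clearly $\mathbf I$ is a right ideal. It contains the identity of each f.p.\ category. Conversely, if $\id_\B\in\mathbf I$ then $\B$ is a retract of an f.p.\ category, and so is f.p. For $\A$ f.p.\ we have $y_\A\in\mathbf I$, by Proposition \ref{prop:higman}. If $HF\in\mathbf I$ has f.p.\ domain, then $F$ and $H$ are both $Q$-admissible by Proposition \ref{prop:char}, and hence so is $HF$. Theorem \ref{thm:walker} now gives axioms (a)--(c).

For (d), let $H\in\mathbf I$ have f.p.\ domain, so that $R_H\cong n_H$. A 2-cell $y\to MH$ induces a comparison $n_H\to M$. If the 2-cell exhibits an absolute left lifting, then the components $\B(Ha,b)\to Mb(a)$ of this comparison are bijections. They are computable, so the comparison is invertible.
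\end{proof}

\begin{rem}
The unit $y_{\mathbf1}\colon\mathbf1\to\Ce$ is not dense, since its nerve is the forgetful functor $\Ce\to\Set$, which is not full. So $Q$ is not the free cocompletion under any class of weights. For the same reason, the left extension in axiom (b) of this Yoneda structure is not pointwise. Thus even on $\Cat$, axioms (a)--(d) do not imply the pointwise condition in Weber's good Yoneda structures \cite{weber}.
\end{rem}

\begin{rem}\label{rem:rex}
Among free cocompletions, the largest finitary doctrine is the one under finite colimits. To see this, suppose the cocompletion $\Phi$ under a class of weights is finitary, and let $\phi\in\Phi\A$. Write $\phi$ as a filtered colimit of finitely presentable presheaves $\phi_i$. Let $\X_i$ be $\A$ with an object $c$ adjoined such that $\X_i(a,c)=\phi_i(a)$, and let $\X$ be the colimit of the $\X_i$. In $\Phi\X$ there is a canonical arrow from the image of $\phi$ to $\X(-,c)$. It must come from some $\Phi\X_i$, where it gives a section of $\phi_i\to\phi$. So $\phi$ is finitely presentable, and hence is built from representables by finite colimits.
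\end{rem}

\begin{rem}\label{rem:kappa}
Let $\kappa$ be an uncountable regular cardinal, and let $P$ be a locally fully faithful KZ doctrine which sends $\kappa$-filtered colimits to bicolimits. The $\kappa$-presentable categories are those with fewer than $\kappa$ arrows. Use them in place of the f.p.\ categories in the proof of $(1)\implies(2)$ of Proposition \ref{prop:char}. Condition (D1) then shows that each presheaf $N_\A x$ on such a category $\A$ has fewer than $\kappa$ elements.

So a category with $\kappa$-small colimits has pointwise left extensions $x\mapsto N_\A x*F$ along $p_\A$, and these are respected by functors preserving $\kappa$-small colimits. This replaces Part 1 of the proof of Theorem \ref{thm:main}. Part 2 follows from Lemma \ref{lem:natural}, and Parts 3 and 4 are unchanged. Hence the largest doctrine of rank $\kappa$ is the cocompletion under $\kappa$-small colimits. In particular, $Q$ lies strictly between the cocompletions under finite and under countable colimits.
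\end{rem}

\begin{rem}
Local full faithfulness cannot be omitted from Theorem \ref{thm:main}. The doctrine with $P\A=\mathbf1$ for all $\A$ is finitary and lies above every other.
\end{rem}

\section{Future Work}

We have identified the largest finitary doctrine, but we have not classified those below it. Burroni's example suggests comparing the doctrines generated by computably enumerable sets of functors between f.p.\ categories with formal theories of arithmetic. It would also be of interest to find the analogue of Theorem \ref{thm:main} for categories with finite limits and for enriched categories.

\end{document}
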